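\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\ZC}{\mathcal Z(\mathcal C)}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PSU}{\operatorname{PSU}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
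\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\numberwithin{equation}{section}

\title[Near-Tambara--Yamagami rings: a short proof]
{A short proof of the classification of near-Tambara--Yamagami Grothendieck rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dong, Palcoux and Wang proved that exactly three based rings arise from
complex fusion categories obtained by adjoining one simple object to a
nonpointed Tambara--Yamagami category. We give a short proof of their
theorem. In irrational dimension, one inequality for sums of roots of unity
excludes every positive multiplicity, with no computation in the Drinfeld
center beyond the induction of the unit. In rational dimension, both cases
follow from Burnside's theorem on Frobenius complements. The ring of
dimension $24$ is categorified by a sign-valued cocycle on $S_4$ that
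records whether four points are distinct.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
To decide whether a fusion ring is the Grothendieck ring of a fusion
category is to decide whether its pentagon equations can be solved. For an
infinite family of rings this calls for indirect obstructions. The Drinfeld
center is a rich source of them, because its twists are roots of unity
whose weighted power sums are Frobenius--Schur indicators. The usual price
is a long determination of the simple objects of the center.

A Tambara--Yamagami category $\D$ has an abelian group $G$ of invertible
objects and one more simple object $t$, with
$t\otimes t\cong\bigoplus_{g\in G}g$ \cite{TY}. A fusion category $\C$ is
\emph{near-Tambara--Yamagami} if it contains such a $\D$, with $G\neq1$, and
has exactly one simple object $\rho$ outside $\D$. These categories belong
to the near-integral family of \cite{DS}. Their fusion rules are determined
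by $G$, whose order is a square $n^2$, and by an integer $\kappa\geq0$:
\begin{equation}\label{eq:fusion}
\begin{gathered}
gt=tg=t,\qquad g\rho=\rho g=\rho\quad(g\in G),\qquad t\rho=\rho t=n\rho,\\
t^2=\sum_{g\in G}g,\qquad \rho^2=r+\kappa\rho,
\qquad\text{where}\quad r=\sum_{g\in G}g+nt.
\end{gathered}
\end{equation}
Write $R_\kappa$ for this based ring when $G=C_2\times C_2$. Our purpose is
to give a short proof of the following result of Dong, Palcoux and Wang
\cite[Theorem~1.2]{DPW}.

\begin{theorem}\label{thm:main}
Let $\C\supset\D$ be a near-Tambara--Yamagami category over $\CC$. Then
$\D$ has rank five, $G\cong C_2\times C_2$, and $K_0(\C)\cong R_\kappa$
with $\kappa\in\{0,2,7\}$. All three rings occur.
\begin{enumerate}
\item The categorifications of $R_0$ are, up to tensor equivalence, the
entries of the list of eight extensions of $\Rep(H_8)$ in
\cite[Section~7 and Appendix~C]{CLS}, where $H_8$ is the Kac--Paljutkin
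Hopf algebra.
\item The ring $R_2$ has the explicit unitary group-theoretical
categorification of Theorem~\ref{thm:R2}.
\item The ring $R_7$ is the Grothendieck ring of $\Rep(\PSU(3,2))$.
\end{enumerate}
In each case $\FPdim(t)=2$. For $\kappa=0,2,7$ the pair
$(\FPdim(\rho),\FPdim(\C))$ equals $(2\sqrt2,16)$, $(4,24)$, $(8,72)$,
respectively.
\end{theorem}

Section~\ref{sec:irrational} treats irrational $\FPdim(\rho)$, which takes
up most of \cite{DPW}. A short reduction gives $n=2$ and $\kappa=8k$. The
proof in \cite{DPW} then analyzes the possible induction matrices to obtain
$k\leq1$, and excludes $k=1$ by a second argument involving fifteen central
objects and a fourth moment. We work instead with the virtual object
$\rho-\frac k2r$. After multiplication by $\delta=\sqrt{\kappa^2+8n^2}$,
its indicators become the moments of a nonnegative rational measure on the
roots of unity. The $j$th indicator lies in the $j$th cyclotomic field.
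This alone forces the Galois average of the measure to be invariant under
the $f$th roots of unity, where $f$ is the conductor of $\Q(\delta)$. The
invariance yields
\begin{equation}\label{eq:key}
\frac{\delta}{\sqrt f}\ \geq\ k+\Bigl|\nu_2(\rho)-\frac k2\,\nu_2(r)\Bigr|,
\end{equation}
which fails for every $k\geq1$. We do not need the Galois symmetry of
modular data, the Cauchy theorem for fusion categories, Larson's bound on
sums of roots of unity, or the value of any indicator beyond the second.

Section~\ref{sec:rational} treats rational $\FPdim(\rho)$. Here \cite{DPW}
constructs a Tannakian subcategory of the center separately in each of two
branches, once from explicit fusion rules and once from dimensions of
centralizers. We observe that in both branches one summand of the induced
unit centralizes itself. It generates the representation category of a
Frobenius group, and Burnside's theorem finishes the argument. To realize
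$R_2$ we keep the group $S_4$ and the subgroup chosen in \cite{DPW}, but
use a cocycle that is identically $1$ on the subgroup. No tables of
cochains are then required.

Several elementary steps come from \cite{DPW} and are reproved here. They
are Lemmas~\ref{lem:order} and~\ref{lem:branches}, the first part of
Lemma~\ref{lem:unit}, the reduction to $n=2$ in
Proposition~\ref{prop:reduction}, and Theorem~\ref{thm:zero}. The idea of
separating two moments by the $2$-part of the order of a root of unity is
from \cite[Lemma~3.11]{DPW}, and a doubly transitive action appears in one
branch of their integral case. The general method of comparing twist traces
with sums of roots of unity goes back to Ostrik \cite{Ostrik} and Larson
\cite{Larson}. A splitting of the indicators of $\rho$ like ours is visible
in Tucker's formulas for near-group categories \cite{Tucker}.

The closest relative of \eqref{eq:key} is the conductor bound
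$k^2f\leq\delta^2$, which Schopieray, Wang and Yu \cite{SWY} derive for
near-group categories from \cite{Schopieray}. It amounts to \eqref{eq:key}
without the last term, and for our rings it would allow both $k=1$ and
$k=2$. Galois averages of twists are also used in \cite{SWY,MY}, and
\cite{SWY} contains a categorical form of the comparison behind
Lemma~\ref{lem:rational}. We use no result of these three papers.

\section{Preliminaries}
\subsection{Pseudo-unitary categories and indicators}
All categories are over $\CC$, and \cite{EGNO} is our general reference. We
write $[X,Y]=\dim\Hom(X,Y)$ and denote by $\mu_j$ the group of $j$th roots
of unity. A pseudo-unitary fusion category $\C$ has a unique spherical
structure with $\dim=\FPdim$ \cite[Proposition~8.23]{ENO}. We always use
this structure, and put $\Delta=\FPdim(\C)$.

For $X$ simple and $j\geq1$, the Frobenius--Schur indicator $\nu_j(X)$ is
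the trace of the rotation operator on $\Hom(\one,X^{\otimes j})$, whose
$j$th power is the identity \cite{NS}. It can therefore be computed in any
fusion subcategory containing $X$, and
\begin{equation}\label{eq:field}
\nu_j(X)\in\Q(\mu_j).
\end{equation}
One has $\nu_1(X)=[\one,X]$, and $\nu_2(X)=\pm1$ if $X\cong X^*$. We extend
$\dim$, $\nu_j$ and $[\ ,\ ]$ linearly from simple objects to
$K_0(\C)\otimes\Q$.

\subsection{The Drinfeld center}
Let $\C$ be pseudo-unitary, let $F:\ZC\to\C$ be the forgetful functor, and
let $I$ be its right adjoint. Then
$F(I(X))\cong\bigoplus_{V\in\Irr(\C)}V\otimes X\otimes V^*$
\cite[Proposition~5.4]{ENO}, so $\dim I(X)=\Delta\dim X$. The twist
$\theta_Z$ of a simple central object $Z$ is a root of unity. For
$x\in K_0(\C)\otimes\Q$ define a finitely supported function on the roots
of unity by
\[
w_x(\zeta)=\frac1\Delta
\sum_{\substack{Z\in\Irr(\ZC)\\ \theta_Z=\zeta}}[F(Z),x]\dim Z.
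\]
The formula for $\dim I(X)$ and the Ng--Schauenburg formula
\cite[Theorem~4.1]{NS} read
\begin{equation}\label{eq:moments}
\sum_\zeta w_x(\zeta)=\dim x,\qquad
\sum_\zeta w_x(\zeta)\zeta^j=\nu_j(x)\quad(j\geq1).
\end{equation}

\begin{lemma}\label{lem:rational}
If $\D\subset\C$ is an integral fusion subcategory and $x\in K_0(\D)$, then
$w_x$ takes rational values.
\end{lemma}
\begin{proof}
By \eqref{eq:moments} and Fourier inversion on a large group $\mu_M$, the
indicators of $x$ determine $w_x$. Hence $w_x$ may be computed from $\D$
and $\mathcal Z(\D)$, where all dimensions are integers.
\end{proof}

Suppose that $K_0(\C)$ is commutative. By
\cite[Theorems~2.5 and~2.13, Example~2.9]{Ostrik}, $I(\one)$ is a direct
sum of pairwise nonisomorphic simple objects $Z_\chi$ of twist $1$, one for
each character $\chi$ of $K_0(\C)$, and
\begin{equation}\label{eq:ostrik}
\dim Z_\chi=\frac{\Delta}{\sum_{X\in\Irr(\C)}|\chi(X)|^2},\qquad
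\mathsf S_{Z_\chi,W}=\dim(Z_\chi)\,\chi(F(W)).
\end{equation}
Here $\mathsf S_{V,W}$ is the trace of the double braiding on $V\otimes W$.
For simple $V,W$ the double braiding acts on each isotypic component by a
root of unity. As dimensions are positive, it is the identity exactly when
its trace is $\dim V\dim W$. So for simple $W$,
\begin{equation}\label{eq:centralize}
Z_\chi\text{ centralizes }W\quad\Longleftrightarrow\quad\chi(F(W))=\dim W.
\end{equation}

Finally, let $\J\simeq\Rep(\Gamma)$ be a Tannakian subcategory of $\ZC$,
and let $F(\J)\subset\C$ be the fusion subcategory generated by its image.
By \cite[Lemma~3.5]{DMNO}, the largest subobject $L$ of $I(\one)$ lying in
$\J$ is a connected commutative separable algebra, and $F(\J)$ is tensor
equivalent to the category of $L$-modules in $\J$. Such an algebra consists
of the functions on a transitive $\Gamma$-set. Thus for some subgroup
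$H\leq\Gamma$,
\begin{equation}\label{eq:tannakian}
L\cong\operatorname{Fun}(\Gamma/H),\qquad F(\J)\simeq\Rep(H).
\end{equation}

\subsection{Near-Tambara--Yamagami categories}
From now on $\C\supset\D$ is near-Tambara--Yamagami. For $X\in\D$,
Frobenius reciprocity shows that $X\otimes\rho$ and $\rho\otimes X$ have no
constituent in $\D$, so each is a sum of $\FPdim(X)$ copies of $\rho$.
Hence $n=\FPdim(t)\geq2$ is an integer, $\D$ is integral, and another use
of reciprocity gives \eqref{eq:fusion}. Put
\[
N=\FPdim(\D)=2n^2,\quad d=\FPdim(\rho),\quad k=\frac\kappa N,\quad
s=\frac{d^2}N,\quad\delta=2d-\kappa.
\]
The relation $d^2=\kappa d+N$ gives
\begin{equation}\label{eq:numbers}
s=1+kd,\qquad\Delta=N(s+1)=d\delta,\qquad\delta^2=\kappa^2+4N.
\end{equation}

A fusion category with exactly one simple object outside a fusion
subcategory has a pseudo-unitary Galois conjugate \cite[Lemma~4.1]{DS}.
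When proving statements about $K_0(\C)$, we therefore assume that $\C$ is
pseudo-unitary.

\begin{example}\label{ex:PSU}
The group $\PSU(3,2)$ is isomorphic to $\mathbb F_3^2\rtimes Q_8$, where
$Q_8$ permutes the nontrivial characters of $\mathbb F_3^2$ regularly. Its
irreducible representations are the five of $Q_8$ and one induced
representation of degree $8$. Thus $\Rep(\PSU(3,2))$ is
near-Tambara--Yamagami with $G=C_2\times C_2$ and $d=8$, whence $\kappa=7$.
This example is taken from \cite{DS,DPW}.
\end{example}

\begin{lemma}\label{lem:unit}
The simple summands of $I(\one)$ are $\one$, $A$, $B$ and objects $Y_\psi$
indexed by the $n^2-1$ nontrivial characters $\psi$ of $G$, with the
following properties.
\begin{enumerate}
\item Their dimensions are $1$, $s$, $s+1$ and $2s+2$. Each forgetful image
contains $\one$ once. Together the images contain $n$ copies of $t$ and
$\kappa$ copies of $\rho$.
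\item Let $W\in\Irr(\ZC)$. If $F(W)\in\D$, then $A$ centralizes $W$. If
$F(W)$ contains $t$, then neither $B$ nor any $Y_\psi$ centralizes $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $n^2+2$ characters of $K_0(\C)$ send $(g,t,\rho)$ to
\[
(1,n,d),\qquad(1,n,-N/d),\qquad(1,-n,0),\qquad(\psi(g),0,0).
\]
Let $\one,A,B,Y_\psi$ be the corresponding objects. Part (1) follows from
\eqref{eq:ostrik}, adjunction, and the identity
$F(I(\one))=n^2\one+t^2+\rho^2$ in $K_0(\C)$. Part (2) follows from
\eqref{eq:centralize}. Indeed, the character of $A$ agrees with $\dim$ on
$\D$. The characters of $B$ and $Y_\psi$ have real part at most $\dim X$ on
every simple $X$, and strictly smaller real part on $t$.
\end{proof}

\begin{lemma}\label{lem:order}
The elements of $G$ have order at most $n$. So $n=2$ forces
$G\cong C_2\times C_2$.
\end{lemma}
\begin{proof}
The multiples of $\rho$ form a $\D$-module category of rank one, which is
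the same as a fiber functor $\Phi:\D\to\Vect$. The space $V=\Phi(t)$ has
dimension $n$. Applying $\Phi$ to isomorphisms $g\otimes t\to t$, and
choosing a basis of each line $\Phi(g)$, we obtain invertible operators
$U_g$ on $V$. Since $[g\otimes h\otimes t,t]=1$, they satisfy
$U_gU_h\in\CC^\times U_{gh}$. The associated maps $g\to t\otimes t^*$ add
up to an isomorphism $\bigoplus_gg\to t\otimes t^*$, so the $U_g$ form a
basis of $\End(V)$. Hence the powers $U_g^j$ with $0\leq j<\ord(g)$ are
linearly independent, and $\ord(g)\leq n$ by the Cayley--Hamilton theorem.
\end{proof}

\section{The irrational case}\label{sec:irrational}
In this section $d\notin\Q$. For $Z\in\Irr(\ZC)$ put $a_Z=[F(Z),r]$ and
$b_Z=[F(Z),\rho]$. Then $\dim Z=a_Z+b_Zd$, and by irrationality $\dim Z$
determines both integers.

\begin{proposition}\label{prop:reduction}
We have $n=2$, $G\cong C_2\times C_2$, $k\in\Z$ and $\nu_2(r)=6$.
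\end{proposition}
\begin{proof}
The objects $A,B,Y_\psi$ have dimensions $1+kd$, $2+kd$, $4+2kd$. Thus
$k=b_A$ is an integer, and $a_A=1$, $a_B=2$, $a_{Y_\psi}=4$. A summand $Z$
of $I(\one)$ whose image contains $t$ has $a_Z\geq1+n\geq3$. So all $n$
copies of $t$ lie in the objects $F(Y_\psi)$, and $n\leq3$.

Next, $F(B)=\one+g+k\rho$ for some $g\neq\one$ in $G$. The image of $B^*$
contains $\one$, so $B^*$ is a summand of $I(\one)$. It has dimension
$s+1$, hence $B^*\cong B$. Therefore $g$ has order two, $n$ is even, and
$n=2$. Lemma~\ref{lem:order} identifies $G$.

The pointed part of $\D$ has a fiber functor, so it is $\Vect_G$ with
trivial associator, and all four invertible objects have $\nu_2=1$. The
$Y_\psi$ have twist $1$ and dimension $\Delta/4$, and their images contain
two copies of $t$ in total. So $w_t(1)\geq\frac12$. Since $w_t\geq0$,
$\dim t=2$ and $\nu_1(t)=0$, equation \eqref{eq:moments} gives
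\[
6+2\nu_2(t)=\sum_\zeta w_t(\zeta)\,(1+\zeta+\bar\zeta)^2
\geq9\,w_t(1)\geq\tfrac92 .
\]
Hence $\nu_2(t)=1$ and $\nu_2(r)=4+2=6$.
\end{proof}

\subsection{Nonexistence for positive parameters}
Put $\xi=\rho-\frac k2r\in K_0(\C)\otimes\Q$. Its dimension is
$d-\kappa/2=\delta/2$.

\begin{proposition}\label{prop:positive}
The function $\delta w_\xi$ takes nonnegative rational values.
\end{proposition}
\begin{proof}
Let $c_Z=[F(Z),\xi]=b_Z-\frac k2a_Z\in\Q$. Then
$\dim Z=\frac12(s+1)a_Z+dc_Z$, so \eqref{eq:numbers} gives
\[
\frac{\dim Z}\Delta=\frac{a_Z}{2N}+\frac{c_Z}\delta .
\]
Summing over the simple objects $Z$ of a fixed twist $\zeta$, we get
\[
w_r(\zeta)=\frac1{2N}\sum a_Z^2+\frac1\delta\sum a_Zc_Z,\qquad
w_\xi(\zeta)=\frac1{2N}\sum a_Zc_Z+\frac1\delta\sum c_Z^2 .
\]
By Lemma~\ref{lem:rational}, $w_r(\zeta)$ is rational. As $\delta$ is
irrational, $\sum a_Zc_Z=0$. Therefore $\delta w_\xi(\zeta)=\sum c_Z^2$.
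\end{proof}

The remaining step is arithmetic. Recall that a quadratic field of
conductor $f$ is contained in $\Q(\mu_j)$ if and only if $f\mid j$, and
that its quadratic character is a primitive Dirichlet character modulo $f$.
We also use the classical evaluation of Gauss sums
\cite[Theorems~9.7 and~9.10]{MV}. If a character modulo $fv$ is induced by
a primitive character modulo $f$, then its Gauss sum has absolute value
$\sqrt f$ when $v$ is squarefree and prime to $f$, and is zero otherwise.

\begin{lemma}\label{lem:roots}
Let $\delta$ be irrational with $\delta^2\in\Q$, and suppose that the
conductor $f$ of $\Q(\delta)$ is even. Let $w$ be a finitely supported
function from the roots of unity to $\Q_{\geq0}$, with moments
$p_j=\sum_\zeta w(\zeta)\zeta^j$. If $p_j\in\delta\,\Q(\mu_j)$ for all
$j\geq1$, then
\[
p_0\geq\sqrt f\,\bigl(|p_1|+\tfrac12|p_2|\bigr).
\]
\end{lemma}
\begin{proof}
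Choose a multiple $M$ of $2f$ such that $w$ is supported on $\mu_M$, and
regard $w$ as a measure on $\mu_M$. Averages below are over
$\sigma\in\Gal(\Q(\mu_M)/\Q)$, and $\varphi$ is Euler's function. For
$i=1,2$ let
\[
T_i=\{\zeta\in\mu_M:\ \ord(\zeta)=ifv\text{ with }\gcd(v,f)=1\}.
\]
Since $f$ is even, $\zeta\in T_2$ if and only if $\zeta^2\in T_1$. We bound
the masses of $T_1$ and $T_2$ from below and from above.

\emph{Lower bound.} Let $\varepsilon(\sigma)=\sigma(\delta)/\delta=\pm1$
and $\gamma(\zeta)=\avg_\sigma\varepsilon(\sigma)\sigma(\zeta)$. If
$f\nmid\ord(\zeta)$, some $\sigma$ fixes $\zeta$ and negates $\delta$, so
$\gamma(\zeta)=0$. If $\ord(\zeta)=fv$, then $\varphi(fv)\gamma(\zeta)$ is,
up to sign, the Gauss sum of $\varepsilon$ modulo $fv$. Thus $\gamma$
vanishes outside $T_1$, and $|\gamma|\leq\sqrt f/\varphi(f)$. For $i=1,2$
we have $p_i\in\delta\Q$, and $w$ is rational, so
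\[
p_i=\avg_\sigma\varepsilon(\sigma)\sigma(p_i)
=\sum_\zeta w(\zeta)\gamma(\zeta^i).
\]
It follows that
\begin{equation}\label{eq:lower}
|p_i|\leq\frac{\sqrt f}{\varphi(f)}\,w(T_i)\qquad(i=1,2).
\end{equation}

\emph{Upper bound.} Let $\bar w(\zeta)=\avg_\sigma w(\sigma(\zeta))$. Its
$j$th moment is $\avg_\sigma\sigma(p_j)$. If $f\nmid j$, an automorphism of
$\overline\Q$ fixes $\mu_j$ pointwise and negates $\delta$. Then $-p_j$ is
conjugate to $p_j$, and this moment vanishes. By Fourier inversion on
$\mu_M$, the function $\bar w$ is constant on each coset of $\mu_f$.

Let $u$ run over the elements of $\mu_M$ of order prime to $f$. The sets
$u\mu_f$ and $u(\mu_{2f}\setminus\mu_f)$ are pairwise distinct cosets of
$\mu_f$, because $f$ is even. Those of the first kind cover $T_1$, and each
has $\varphi(f)$ elements in $T_1$. Those of the second kind cover $T_2$,
and each has $\varphi(2f)=2\varphi(f)$ elements in $T_2$. The $T_i$ are
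Galois stable, so $\bar w(T_i)=w(T_i)$. Adding the masses of these cosets
gives
\begin{equation}\label{eq:upper}
p_0=\bar w(\mu_M)\geq
\frac f{\varphi(f)}\,w(T_1)+\frac f{2\varphi(f)}\,w(T_2).
\end{equation}
The lemma follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\begin{theorem}\label{thm:irrational}
If $d\notin\Q$, then $K_0(\C)\cong R_0$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:reduction}, $K_0(\C)\cong R_{8k}$ with
$k\in\Z_{\geq0}$, and $\delta^2=32(2k^2+1)$. Write $2k^2+1=h^2q$ with
$h\geq1$ and $q$ odd and squarefree. Then $\Q(\delta)=\Q(\sqrt{2q})$ has
conductor $f=8q$, and $\delta=2h\sqrt f$.

By Proposition~\ref{prop:positive}, \eqref{eq:moments} and
\eqref{eq:field}, Lemma~\ref{lem:roots} applies to $w=\delta w_\xi$. Since
$\nu_1(r)=1$ and $\nu_2(r)=6$, the first moments are
\[
p_0=\frac{\delta^2}2,\qquad p_1=-\frac k2\,\delta,\qquad
p_2=(\nu_2(\rho)-3k)\,\delta .
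\]
The lemma now gives \eqref{eq:key}, that is,
\[
2h\geq k+|\nu_2(\rho)-3k|\geq4k-1.
\]
As $h$ is an integer, $h\geq2k$. Hence $4k^2\leq h^2\leq2k^2+1$, and $k=0$.
\end{proof}

\subsection{The parameter zero}
Choi, Lu and Sun solved the pentagon equations for $R_0$, with the
associator of $\Rep(H_8)$ prescribed on $\D$, and found eight unitary
solutions up to gauge \cite[Section~7, Tables~3--4, Appendix~C]{CLS}. This
is the list named in Theorem~\ref{thm:main}. Following \cite{DPW}, we check
that their computation covers every categorification. No Galois conjugate
is taken here.

\begin{theorem}\label{thm:zero}
Every fusion category $\C$ with $K_0(\C)\cong R_0$ is tensor equivalent to
an entry of this list.
\end{theorem}
\begin{proof}
The category $\C$ is $C_2$-graded, with even part $\D$ and odd part
$\mathcal M$ consisting of the multiples of $\rho$. The fiber functor given
by $\mathcal M$ identifies $\D$ with $\Rep(\mathcal H)$ for a semisimple
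Hopf algebra $\mathcal H$ of dimension $8$. The category of $\D$-module
endofunctors of $\mathcal M$ is then equivalent, as a linear category, to
$\Rep(\mathcal H^*)$ \cite[Example~7.12.26]{EGNO}. It is also equivalent to
$\D$, because the components of a graded extension are invertible bimodule
categories \cite[Theorem~6.1 and Proposition~4.2]{ENOH}. So $\mathcal H$
and $\mathcal H^*$ each have five simple modules, and neither is
commutative. The only such Hopf algebra of dimension $8$ is $H_8$
\cite{Masuoka}.

Both $\D$ and $\C$ are iterated graded extensions of $\Vect$, hence weakly
group-theoretical. Such a category has a unitary structure, unique up to
unitary equivalence \cite[Theorem~5.20]{GHR}. Thus $\C$ is a unitary
extension of $\Rep(H_8)$ with fusion ring $R_0$, and appears in the list.
\end{proof}

\section{The rational case}\label{sec:rational}
\subsection{Restrictions on the parameters}
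Suppose now that $d\in\Q$. Then $d$ is an integer, and so are $s=\dim A$
and $m=d-\kappa=N/d\geq1$. We have
\[
d=ms,\qquad N=m^2s,\qquad\kappa=m(s-1).
\]
Since $N=2n^2$ is not a square, $s\geq2$ and $\kappa>0$.

\begin{lemma}\label{lem:branches}
We have $m\in\{1,2\}$ and $F(A)\in\D$. Some simple summand $W$ of $I(\one)$
has an image that lies in $\D$ and contains $t$. If $m=1$ one can take
$W=A$, and if $m=2$ then $F(B)\in\D$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:unit}(1) throughout. A summand of $I(\one)$ whose
image contains $\rho$ has dimension at least $1+ms$. So $F(A)\in\D$. Such a
summand exists because $\kappa>0$. Hence $1+ms\leq2s+2$, and $m\leq2$.

If $m=2$, then $\dim B<1+ms$, so $F(B)\in\D$. An image containing $\one$,
$t$ and $\rho$ would have dimension at least $1+n+2s>2s+2$. So any summand
whose image contains $t$ serves as $W$.

If $m=1$, then $d=s=N$. By dimension, $\rho$ occurs at most once in $F(B)$
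and at most twice in each $F(Y_\psi)$. These bounds add up to
$1+2(n^2-1)=\kappa$, so they are all attained. This leaves no room for $t$
in $F(B)$ or $F(Y_\psi)$, and therefore $t$ occurs in $F(A)$.
\end{proof}

A finite transitive permutation group is a \emph{Frobenius group} if its
point stabilizers are nontrivial and only the identity fixes two points. A
point stabilizer is then called a \emph{Frobenius complement}. Burnside's
theorem says that the Sylow subgroups of a Frobenius complement are cyclic
or generalized quaternion \cite[Theorem~10.3.1]{Gorenstein}.

\begin{proposition}\label{prop:frobenius}
The fusion subcategory generated by $F(A)$ is equivalent to $\Rep(H)$ for a
Frobenius complement $H$ of order $s$. It equals $\D$ if $m=1$, and it is
pointed if $m=2$.
\end{proposition}
\begin{proof}
Let $\J\subset\ZC$ be the fusion subcategory generated by $A$. As
$F(A)\in\D$, Lemma~\ref{lem:unit}(2) shows that $A$ centralizes itself.
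Also $\theta_A=1$. So $\J$ is symmetric, with trivial twists and positive
dimensions, and $\J\simeq\Rep(\Gamma)$ for a finite group $\Gamma$ by
Deligne's theorem \cite[Theorem~9.9.22]{EGNO}.

Take $W$ as in Lemma~\ref{lem:branches}. By Lemma~\ref{lem:unit}(2), $W$ is
centralized by $A$, and hence by all of $\J$, but not by $B$ or any
$Y_\psi$. So the part of $I(\one)$ lying in $\J$ is $\one\oplus A$. By
\eqref{eq:tannakian},
\[
\one\oplus A\cong\operatorname{Fun}(\Gamma/H),\qquad F(\J)\simeq\Rep(H)
\]
for some $H\leq\Gamma$. The representation $A$ is irreducible, and it is
faithful because it generates $\J$. Hence $\Gamma$ acts faithfully and
doubly transitively on the $s+1$ points of $\Gamma/H$. In other words, $H$
acts faithfully and transitively on the $s$ points other than the base
point. It suffices to show that $|H|=s$, for then this action is regular
and $\Gamma$ is a Frobenius group.

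If $m=1$, then $F(A)$ contains $t$, so $F(\J)=\D$ and $|H|=N=s$. If $m=2$,
then $F(B)\in\D$, so $A$ and $B$ centralize each other. By
Lemma~\ref{lem:unit}(2), $F(A)$ does not contain $t$. Thus $F(\J)$ is
pointed and $H$ is abelian. A transitive abelian permutation group is
regular, so again $|H|=s$.
\end{proof}

\begin{theorem}\label{thm:rational}
If $d\in\Q$, then $K_0(\C)$ is isomorphic to $R_2$ or $R_7$.
\end{theorem}
\begin{proof}
Let $m=2$. Then $H$ is abelian, hence cyclic by Burnside's theorem. Its
character group embeds in $G$, so $G$ has an element of order $s=n^2/2$.
Lemma~\ref{lem:order} gives $n^2/2\leq n$. Thus $n=2$, $s=2$ and
$\kappa=2$.

Let $m=1$. Then $H$ has order $2n^2$, with $n^2$ linear characters and one
nonlinear irreducible character. Its commutator subgroup $H'$ has order two
and is therefore central. So $H$ is nilpotent, and is the direct product of
its nonabelian Sylow $2$-subgroup and an abelian group of odd order. The
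second factor is trivial, since there is only one nonlinear irreducible
character. By Burnside's theorem $H$ is generalized quaternion, whence
$n^2=|H/H'|=4$. Thus $s=8$ and $\kappa=7$.

In both cases $G\cong C_2\times C_2$ by Lemma~\ref{lem:order}.
\end{proof}

\subsection{A group-theoretical realization of \texorpdfstring{$R_2$}{R2}}
For $i_0,\dots,i_3\in\{1,2,3,4\}$, let $e(i_0,i_1,i_2,i_3)$ be $-1$ if the
four points are distinct, and $1$ otherwise. Define
\[
\omega(x,y,z)=e\bigl(1,\ x(1),\ xy(1),\ xyz(1)\bigr)\qquad(x,y,z\in S_4).
\]
Given a list of five points, the number of ways to delete one entry and
leave four distinct points is $0$ or $2$. So $e$ satisfies the homogeneous
cocycle identity. As $e$ is $S_4$-invariant, $\omega$ is a normalized
$3$-cocycle. The formula is modeled on the standard simplicial cocycle for
the mod $2$ Euler class, applied to the symmetries of a tetrahedron.

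Let $a=(12)$ and $b=(34)$, and let $H=\langle a,b\rangle$ be the stabilizer
of the set $\{1,2\}$. For $h,h'\in H$ and $y\in S_4$, the definition gives
\begin{equation}\label{eq:omega}
\begin{gathered}
\omega(h,h',y)=\omega(y,h,h')=1,\\
\omega(h,y,h')=-1\iff h(1)=h'(1)=2\ \text{ and }\ y\{1,2\}=\{3,4\}.
\end{gathered}
\end{equation}
Indeed, in the first line three of the four points lie in a two-element
set. In the second, applying $h^{-1}$ turns the points into
$h^{-1}(1),1,y(1),yh'(1)$. In particular $\omega$ is identically $1$ on
$H$, so the ordinary group algebra $\CC[H]$ is an algebra in
$\Vect_{S_4}^\omega$. Its bimodules form the group-theoretical fusion
category $\C(S_4,\omega,H,1)$ \cite[Section~9.7]{EGNO}. The
Frobenius--Perron dimension of a bimodule is its vector space dimension
divided by $|H|=4$.

\begin{theorem}\label{thm:R2}
The fusion category $\C(S_4,\omega,H,1)$ is unitary, and its Grothendieck
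ring is $R_2$.
\end{theorem}
\begin{proof}
By the first line of \eqref{eq:omega}, a bimodule is a graded space
$V=\bigoplus_{y\in S_4}V_y$ with ordinary actions $\sL_h:V_y\to V_{hy}$ and
$\sR_h:V_y\to V_{yh}$ of $H$, subject to
$\sR_{h'}\sL_h=\omega(h,y,h')\,\sL_h\sR_{h'}$ on $V_y$. A simple bimodule
is supported on one double coset $HyH$. It corresponds to an irreducible
projective representation, on $V_y$, of the stabilizer of $y$ in
$H\times H$. There are three double cosets, according as
$y\{1,2\}\cap\{1,2\}$ has $2$, $0$ or $1$ elements.

On the double coset $H$ the two actions commute. We obtain four invertible
objects, which form the group $\widehat H\cong C_2\times C_2$.

The second double coset is $xH$, where $x=(13)(24)$. Here, by
\eqref{eq:omega}, the involutions $\sL_a,\sL_b,\sR_a,\sR_b$ commute except
that $\sL_a\sR_a=-\sR_a\sL_a$. Since $axb=bxa=x$, the stabilizer of $x$
acts on $V_x$ through the two anticommuting involutions $\sL_a\sR_b$ and
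$\sL_b\sR_a$. These relations define the algebra $M_2(\CC)$. We obtain one
simple object $t$, with $\dim V_x=2$ and $\FPdim(t)=2$.

The third double coset has $16$ elements, so its stabilizers are trivial.
We obtain one simple object $\rho$, with $\FPdim(\rho)=4$.

The set $H\cup xH$ is a subgroup containing $H$ with index two. So the
first five simple objects span a fusion subcategory in which $t\otimes t$
is a sum of invertible objects. Each invertible object fixes $t$, and hence
occurs once in that sum. The category is therefore near-Tambara--Yamagami
with $N=8$ and $d=4$, and $d^2=\kappa d+N$ gives $\kappa=2$. Like every
group-theoretical category, it is unitary \cite[Theorem~5.20]{GHR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:irrational} and~\ref{thm:rational} show that $K_0(\C)$ is
$R_0$, $R_2$ or $R_7$. In particular $G\cong C_2\times C_2$ and $\D$ has
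rank five. The solutions in \cite{CLS} categorify $R_0$, and by
Theorem~\ref{thm:zero} there are no other categorifications.
Theorem~\ref{thm:R2} realizes $R_2$, and Example~\ref{ex:PSU} realizes
$R_7$. The dimensions are read off from $d^2=\kappa d+8$ and
$\FPdim(\C)=8+d^2$.
\end{proof}

\end{document}
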